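\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Web}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Convergence to the stable web]{A short proof of convergence to the stable web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60F17, 60G52}
\keywords{Coalescing random walk, stable processes, aged paths}

\begin{abstract}
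We give a short, self-contained proof of the theorem of Mountford and Ravishankar that rescaled coalescing random walks converge to the stable web ($1<\alpha\le 2$) in the aged path topology. No compactness criterion for collections of paths is used. We show instead that finitely many fixed paths quickly absorb every path that matters in a given box, and that a single time change matches all coalescence times. The walks need not be symmetric.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the stable web, the system of coalescing stable processes of index $1<\alpha\le2$ issued from a dense set of space time points. For $\alpha<2$, infinitely many of its paths leave any given box by large jumps, so the topology devised in \cite{FINR} for the Brownian web cannot be used. Mountford, Ravishankar and Valle \cite{MRV} overcame this by attaching an age to each path and disregarding paths that are too young. Mountford and Ravishankar \cite{MR} then introduced the metric $d_\X$ recalled below, and proved that rescaled coalescing random walks converge to the stable web in this metric. This is \cite[Theorem 3.1]{MR}; we use the numbering of the arXiv version throughout. For $\alpha=2$ a finite variance suffices, as it does in the tube topology of \cite{BGS}, whereas the topology of \cite{FINR} requires roughly three moments \cite{NRS,BMSV}. Our purpose is to give a simpler proof of this theorem.

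The proof in \cite{MR} has three stages. A criterion with five conditions is shown to give compact sets of collections of aged paths. The conditions are verified for the walks, partly by estimates from \cite{MRV}. The limit is then identified by the approximation scheme of \cite{MRV}.

We dispense with the first two stages. Label the walks by the dyadic points of the plane. Let $K_n$ be the number of labels needed so that every walk which visits the box $(-n,n)^2$ more than $1/n$ after its birth has merged with one of the first $K_n$ walks within $1/n$ of its birth. This one integer controls the number of relevant paths, the places they come from and their ages. We prove that it is tight by a union bound. What remains is a statement about finitely many paths. Their genealogy is determined by the order of finitely many meeting times, and this order is eventually the same for the walks as for their limits. We need no modulus of continuity, no estimate on jumps near coalescence times, and no separate estimates for the limit, whose local finiteness comes out of the proof.

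Several ingredients are borrowed. The scale by scale bound on the density of coalescing walks goes back to Bramson and Griffeath \cite{BG}; see \cite{EMS} for stable processes. Such bounds drive the convergence proofs of \cite{NRS,BGS,MRV}, and the approximation of old paths by paths started on a grid is from \cite{MRV}. Building coalescing paths from independent ones is due to Arratia \cite{A}, and passing to the limit through their meeting times follows \cite{NRS}. The Green function argument of Lemma \ref{lem:walk} is classical \cite{Sp}. Discarding countably many box sizes is done in \cite{MR}, and is the usual treatment of first passage times \cite[Section VI.2]{JS}. Our contribution is the reduction to $K_n$ and to a common time change. No result of \cite{MR} or \cite{MRV} is used.

Section 2 is deterministic and ends with a criterion for convergence, Theorem \ref{thm:crit}. In Section 3 we verify the criterion and obtain the convergence theorem, Theorem \ref{thm:main}. The last section explains why, for $\alpha=2$, the walk must be aperiodic, a hypothesis left implicit in \cite{MR}.

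\section{The construction}

We begin by recalling the space of \cite{MR}.

\begin{definition}
An \emph{aged path} is a pair $f=(\gamma,a)$ of c\`adl\`ag functions on an interval $(\sigma,\infty)$ such that $a(\sigma+)=0$, the function $a(u)-u$ is nondecreasing, and $\gamma$ and $a$ have no common jump.
\end{definition}

For $t>0$ put
\[
b_t(f)=\inf\{u\ge -t:\ |\gamma(u)|\le t,\ a(u)\ge 2^{-t}\}.
\]
By right continuity the infimum is attained when it is finite. The projection $\Pi_tf$ is the restriction of $f$ to $[b_t(f),t]$, and is empty if $b_t(f)>t$. For a collection $\Gamma$ of aged paths, $\Pi_t\Gamma$ consists of those nonempty projections of its members that are \emph{maximal}, that is, are not proper restrictions of another such projection. Clearly $\Pi_t\Gamma'=\Pi_t\Gamma$ if $\Gamma'\subset\Gamma$ and every nonempty projection from $\Gamma$ is a restriction of a projection from $\Gamma'$.

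The space $\X$ consists of the collections for which $\Pi_t\Gamma$ is finite for all $t\ge1$. For c\`adl\`ag functions $g,g'$ on compact intervals $J,J'$ let
\[
d(g,g')=\inf_\lambda\ \sup_{u\in J}\big(|\lambda(u)-u|+|g(u)-g'(\lambda(u))|\big),
\]
where $\lambda$ ranges over the increasing homeomorphisms from $J$ to $J'$. For pairs $(\gamma,a)$ we take the larger of the two distances, and for finite sets of pairs the Hausdorff distance, still written $d$. Finally
\[
d_\X(\Gamma,\Gamma')=\int_1^\infty e^{-t}\big(d(\Pi_t\Gamma,\Pi_t\Gamma')\wedge1\big)\,dt .
\]
Collections at distance zero are identified. Thus $d_\X$ metrizes convergence in measure of the maps $t\mapsto\Pi_t\Gamma$. These take values in a separable metric space, so $\X$ is separable.

All the collections that we meet arise in the following way.

\begin{definition}
A \emph{coalescing system} is a sequence of c\`adl\`ag paths $\gamma_i:\R\to\R$, $i\ge1$, with starting times $s_i$, such that $\gamma_i$ is constant on $(-\infty,s_i]$ and $\gamma_i=\gamma_j$ from the time
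\[
T_{ij}=\inf\{u\ge s_i\vee s_j:\ \gamma_i(u)=\gamma_j(u)\}
\]
onwards. Given a \emph{delay} $\epsilon\ge0$, the age of $\gamma_i$ at time $u$ is
\begin{equation}\label{eq:age}
a_i(u)=(u-s_i)^+\vee\sup\{u-s_j:\ T_{ij}+\epsilon\le u\}.
\end{equation}
We write $f_i=(\gamma_i,a_i)$, and $a_i^k$ for the function obtained by allowing only $j\le k$ in \eqref{eq:age}.
\end{definition}

When $f_i$ is viewed as an aged path it is restricted to $(s_i,\infty)$. The delay serves only to accommodate the half step by which \cite{MR} shifts the ages of random walks. Note that $T_{ii}=s_i$ and $T_{il}\le T_{ij}\vee T_{jl}$. Consequently
\begin{equation}\label{eq:agree}
\begin{aligned}
&f_i=f_j\text{ on }[u,\infty) &&\text{if } T_{ij}+\epsilon\le u,\\
&f_i(u)\ne f_j(u) &&\text{if } T_{ij}>u\text{ and }a_i(u)>0.
\end{aligned}
\end{equation}

\begin{definition}
For $n\ge1$, let $K_n\in\N\cup\{\infty\}$ be the least $k$ with the following property. Whenever $(\gamma_j(u),u)\in(-n,n)^2$ for some $j$ and some $u>s_j+1/n$, there is $l\le k$ with $T_{jl}\le s_j+1/n$.
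\end{definition}

\begin{lemma}\label{lem:finite}
Suppose that $K_n\le k<\infty$ and $\epsilon\le1/n$.
\begin{enumerate}[label=(\roman*)]
\item If $(\gamma_i(u),u)\in(-n,n)^2$, then $a_i^k(u)\le a_i(u)\le a_i^k(u)+2/n$.
\item If the $f_i$ are aged paths, $t<n$ and $2/n<2^{-t}$, then
\[
\Pi_t\{f_i:i\ge1\}=\Pi_t\{f_1,\dots,f_k\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\gamma_i(u),u)\in(-n,n)^2$. We may assume $a_i(u)>2/n$, since otherwise (i) is trivial. Then $a_i(u)$ is the supremum of $u-s_j$ over those $j$ with $T_{ij}+\epsilon\le u$ and $u-s_j>2/n$. For such a $j$ we have $\gamma_j(u)=\gamma_i(u)$, so there is $l\le k$ with $s_l\le T_{jl}\le s_j+1/n$. Hence
\[
T_{il}+\epsilon\le u\qquad\text{and}\qquad u-s_l\ge u-s_j-1/n .
\]
This proves (i). For (ii), suppose that $\Pi_tf_i$ is nonempty and apply the above to $u=b_t(f_i)$. By \eqref{eq:agree}, $f_l=f_i$ on $[u,\infty)$, so $\Pi_tf_i$ is a restriction of $\Pi_tf_l$.
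\end{proof}

Now consider a sequence of coalescing systems, marked by a superscript $N$, with delays $\epsilon_N\to0$, and a further system with delay $0$. We impose three conditions.
\begin{enumerate}[label=(\Alph*)]
\item For $i\ne j$ we have $s_i<T_{ij}<\infty$, and $\gamma_i$ is continuous at $T_{ij}$.
\item There are increasing homeomorphisms $\lambda_N$ of $\R$, tending locally uniformly to the identity, with the following properties. For each $i$, $s_i^N\to s_i$ and $\gamma_i^N\circ\lambda_N\to\gamma_i$ locally uniformly. For each pair $i\ne j$, $\lambda_N(T_{ij})=T^N_{ij}+\epsilon_N$ for all large $N$.
\item For each $n$, $k_n:=\limsup_N K_n^N$ is finite.
\end{enumerate}

\begin{theorem}\label{thm:crit}
Suppose that \textup{(A)--(C)} hold and that each $\Gamma_N=\{f_i^N:i\ge1\}$ belongs to $\X$. Then $\Gamma=\{f_i:i\ge1\}$ belongs to $\X$, and $d(\Pi_t\Gamma_N,\Pi_t\Gamma)\to0$ for all but countably many $t\ge1$.
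\end{theorem}

\begin{proof}
\emph{Step 1: the limit.} Suppose that $(\gamma_j(u),u)\in(-n,n)^2$ with $u>s_j+1/n$. For large $N$ the same holds for $\gamma_j^N$ at time $\lambda_N(u)$. So there is $l\le k_n$ with $T^N_{jl}\le s_j^N+1/n$ for infinitely many $N$, and therefore $T_{jl}\le s_j+1/n$. Thus $K_n\le k_n$.

By Lemma \ref{lem:finite}(i), $a_i^k\to a_i$ locally uniformly as $k\to\infty$. Each $a_i^k$ is c\`adl\`ag, vanishes at $s_i$ by (A), and jumps only at times $T_{ij}$ with $j\ne i$. The same is then true of $a_i$. By (A) and \eqref{eq:age}, $f_i$ is an aged path, and Lemma \ref{lem:finite}(ii) gives $\Gamma\in\X$.

\emph{Step 2: the ages.} Fix $i$ and $k$. By (B), for large $N$ and all $u$, the indices $j\ne i$ that enter $a_i^{N,k}(\lambda_N(u))$ are exactly those that enter $a_i^k(u)$. Hence $a_i^{N,k}\circ\lambda_N\to a_i^k$ locally uniformly. Given a compact time interval and a large $n$, take $k=k_n$ and apply Lemma \ref{lem:finite}(i) to both systems. This gives $\limsup_N\sup|a_i^N\circ\lambda_N-a_i|\le2/n$ on that interval. Therefore
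\begin{equation}\label{eq:unif}
f_i^N\circ\lambda_N\to f_i\quad\text{locally uniformly, for every }i.
\end{equation}

\emph{Step 3: single projections.} Let $Q$ be the countable set of all the $T_{ij}$ and all jump times of the $\gamma_i$. Every $f_i$ is continuous off $Q$. The functions $t\mapsto b_t(f_i)$ are nonincreasing, so their level sets are intervals. Hence all but countably many $t$ satisfy $t\notin Q$ and, for every $i$:
\begin{itemize}
\item $b_\cdot(f_i)$ is continuous at $t$, as a function into $(-\infty,\infty]$, and $b_t(f_i)\ne t$;
\item if $b_t(f_i)\in Q$, then $b_\cdot(f_i)$ is constant near $t$.
\end{itemize}
Fix such a $t$. Write $b_i=b_t(f_i)$, $b_i^N=b_t(f_i^N)$ and $c_i^N=\lambda_N^{-1}(b_i^N)$. For each small $\delta>0$, \eqref{eq:unif} gives
\begin{equation}\label{eq:sandwich}
b_{t+\delta}(f_i)\wedge(t+1)\ \le\ c_i^N\ \le\ b_{t-\delta}(f_i)\qquad\text{for large }N.
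\end{equation}
Indeed, if $u=b_{t-\delta}(f_i)$ is finite, then $f_i^N$ satisfies the inequalities defining $b_t$ at time $\lambda_N(u)$. And if $c_i^N\le t+1$, then $f_i$ satisfies those defining $b_{t+\delta}$ at time $c_i^N$.

If $b_i>t$, it follows that $\Pi_tf_i^N$ is empty for large $N$, as is $\Pi_tf_i$. If $b_i<t$, it follows that
\begin{equation}\label{eq:entry}
c_i^N\to b_i,\qquad\text{with }c_i^N=b_i\text{ for large $N$ if }b_i\in Q.
\end{equation}
In this case $\Pi_tf_i^N$ is, by \eqref{eq:unif}, at distance $o(1)$ from the restriction of $f_i$ to $[c_i^N,\lambda_N^{-1}(t)]$. Each endpoint of this interval either equals the corresponding endpoint of $[b_i,t]$ for large $N$, or converges to it with $f_i$ continuous there. Comparing the two intervals by the time change that is the identity on $[b_i+\delta,t-\delta]$ and affine on the two end pieces, and letting $\delta\to0$, we get
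\begin{equation}\label{eq:single}
d(\Pi_tf_i^N,\Pi_tf_i)\to0.
\end{equation}

\emph{Step 4: maximality.} By Lemma \ref{lem:finite}(ii) there is a $k$ such that only the indices $i\le k$ matter for $\Pi_t\Gamma$ and, when $N$ is large, for $\Pi_t\Gamma_N$. Let $i,j\le k$ be distinct, with $b_i<t$. If $T_{ij}\le b_i$, then $T_{ij}\le c_i^N$ for large $N$ by \eqref{eq:entry}, since $T_{ij}\in Q$. By (B) this says that $T^N_{ij}+\epsilon_N\le b_i^N$. If $T_{ij}>b_i$, then $T_{ij}^N>b_i^N$ for large $N$.

So by \eqref{eq:agree}, for large $N$, $\Pi_tf_i^N$ is a restriction of $\Pi_tf_j^N$ if and only if $\Pi_tf_i$ is a restriction of $\Pi_tf_j$. The maximal projections therefore have the same indices in the two systems, and \eqref{eq:single} completes the proof.
\end{proof}

\section{Stable processes}

We now apply Theorem \ref{thm:crit} to random walks. Let $1<\alpha\le2$, and let $p$ be a probability kernel on $\Z$ with characteristic function $\phi$. We assume that, for some complex $\kappa$ with $\operatorname{Re}\kappa>0$,
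\begin{equation}\label{eq:hyp}
1-\phi(\theta)\sim\kappa\,\theta^\alpha\ \text{ as }\theta\downarrow0,
\qquad\quad |\phi(\theta)|<1\ \text{ for }0<|\theta|\le\pi .
\end{equation}
The second condition is aperiodicity: the differences of points in the support of $p$ generate $\Z$.

This covers both cases considered in \cite{MR}. If $\alpha<2$, $p$ is symmetric and $x^{1+\alpha}p(x)\to c\in(0,\infty)$, then the support contains two consecutive integers, and \eqref{eq:hyp} holds with $\kappa=2c\int_0^\infty(1-\cos y)y^{-1-\alpha}dy$. If $\alpha=2$ and $p$ is aperiodic with mean zero and finite variance, then \eqref{eq:hyp} holds with $\kappa$ equal to half the variance.

Let $(S_m)$ be the random walk with kernel $p$, started at $0$. By \eqref{eq:hyp}, $N^{-1/\alpha}S_N$ converges in law to the stable law with characteristic function $e^{-\kappa\theta^\alpha}$ for $\theta\ge0$. By \emph{the stable process} we mean the corresponding L\'evy process. It has no fixed discontinuities, and its law at each positive time has a density. Besides the theorems of Prokhorov and of Skorokhod on representation, we use two standard facts about the $J_1$ topology.
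\begin{enumerate}[label=(S\arabic*)]
\item The process $(N^{-1/\alpha}S_{\lfloor Nu\rfloor})_{u\ge0}$ converges in law to the stable process \cite[Theorem 16.14]{K}.
\item If finitely many sequences of c\`adl\`ag functions converge, and no two of the limits have a common jump, then they converge jointly. That is, one sequence of time changes serves for all of them \cite[Proposition VI.2.2]{JS}.
\end{enumerate}

Attach independent steps with law $p$ to the points of $\Z^2$, and start a walk from every point. Rescale space by $N^{-1/\alpha}$ and time by $N^{-1}$, the walks being constant between steps. Their ages are given by \eqref{eq:age} with delay $\epsilon_N=1/(2N)$. As in \cite{MR}, $\Gamma^N$ is the collection of aged paths issued from those lattice points that no earlier walk passes through.

It is convenient to build the walks and the web in the same way. Enumerate the dyadic points of the plane as $z_i=(x_i,s_i)$, $i\ge1$. Let the \emph{free paths} $Y_i$ be independent stable processes started from the $z_i$, with $Y_i$ constant before time $s_i$. Put $\gamma_1=Y_1$. Let $\gamma_i$ follow $Y_i$ until it first meets one of $\gamma_1,\dots,\gamma_{i-1}$, and follow that path afterwards. Only meetings of paths that have already started are counted. With the ages \eqref{eq:age} for delay $0$, the collection $\Web=\{f_i:i\ge1\}$ is the \emph{stable web} of \cite{MRV,MR}.

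Let $z_i^N=(x_i^N,s_i^N)$ be $z_i$ with both coordinates rounded down to the rescaled lattice. Apply the same rule to independent rescaled walks $Y_i^N$ started from the $z_i^N$. By the Markov property, the resulting paths $\gamma_i^N$ have the law of the coalescing walks issued from these points. The $z_i^N$ cover the lattice, so we obtain the whole system, and
\[
\Gamma^N\subset\widehat\Gamma^N:=\{f_i^N:i\ge1\}.
\]
The projections of all these countable collections are jointly measurable in $t$ and the free paths. So there is no difficulty in regarding them as random elements of the separable space $\X$, once they are known to belong to it.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Then $\Web\in\X$ almost surely, and $\Gamma^N$ converges in distribution to $\Web$ in $(\X,d_\X)$ as $N\to\infty$.
\end{theorem}

The proof rests on two propositions. The first will give (C), and the second gives (A) and (B).

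\begin{proposition}\label{prop:K}
For every $n$, $\lim_{k\to\infty}\limsup_{N\to\infty}\P(K_n^N>k)=0$.
\end{proposition}

\begin{proposition}\label{prop:clock}
Suppose that the free paths are coupled so that, along a subsequence, $Y_i^N\to Y_i$ almost surely in the $J_1$ topology for every $i$. Then \textup{(A)} and \textup{(B)} hold almost surely along a further subsequence.
\end{proposition}

We need two lemmas on the unscaled walks. Below, $c$ and $C$ are positive constants that depend only on $p$.

\begin{lemma}\label{lem:walk}
Let $m\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Two independent walks started at distance $x$ fail to meet within $m$ steps with probability at most $C(xm^{-1/\alpha})^{\alpha-1}$.
\item For $x>0$, $\P(\max_{l\le m}|S_l|\ge x)\le Cmx^{-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi=|\phi|^2$. By \eqref{eq:hyp}, $|1-\phi(\theta)|\le C|\theta|^\alpha$ on $\R$, and $c|\theta|^\alpha\le1-\psi(\theta)\le C|\theta|^\alpha$ on $[-\pi,\pi]$. The expected number of times $l\le m$ at which the two walks coincide is
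\[
G(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\cos(x\theta)\sum_{l=0}^m\psi(\theta)^l\,d\theta .
\]
By the Markov property, $G(x)$ is at most $G(0)$ times the probability of meeting within $m$ steps. So the probability in (i) is at most $(G(0)-G(x))/G(0)$. The numerator is at most
\[
C\int_0^\infty(1-\cos x\theta)\,\theta^{-\alpha}\,d\theta\le Cx^{\alpha-1}.
\]
The denominator is at least $cm^{1-1/\alpha}$, because $\psi(\theta)^m\ge1/2$ for $|\theta|\le cm^{-1/\alpha}$. This proves (i).

For (ii), the truncation inequality \cite[proof of Theorem 26.3]{B} gives
\[
\P(|S_l|\ge x)\le\frac x2\int_{-2/x}^{2/x}|1-\phi(\theta)^l|\,d\theta\le Clx^{-\alpha}.
\]
Now apply Etemadi's inequality $\P(\max_{l\le m}|S_l|\ge3x)\le3\max_{l\le m}\P(|S_l|\ge x)$ \cite[Theorem 22.5]{B}.
\end{proof}

\begin{lemma}\label{lem:density}
Let $\xi_m$ be the set of sites occupied at time $m$ by the coalescing walks started at time $0$. Then $\rho_m:=\P(0\in\xi_m)\le Cm^{-1/\alpha}$ for $m\ge1$.
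\end{lemma}

\begin{proof}
By Lemma \ref{lem:walk}(i) there is a constant $D$ such that, for every integer $L\ge1$, two walks at distance less than $L$ meet within $l=\lceil DL^\alpha\rceil$ steps with probability at least $3/4$. Let $E$ consist of $L\Z$ together with those $x\in\xi_m$ for which the walks from $(x,m)$ and $(L\lfloor x/L\rfloor,m)$ have not met by time $m+l$. Every site of $\xi_{m+l}$ is reached by a walk from $E\times\{m\}$.

Let $F(x,y)$ be the probability that $x\in E$ and the walk from $(x,m)$ is at $y$ at time $m+l$. Since $F(x+L,y+L)=F(x,y)$, and $\xi_m$ is independent of the later steps,
\[
L\rho_{m+l}\le\sum_{y=0}^{L-1}\sum_{x\in\Z}F(x,y)=\sum_{x=0}^{L-1}\sum_{y\in\Z}F(x,y)=\sum_{x=0}^{L-1}\P(x\in E)\le1+\frac{L\rho_m}4 .
\]
Take $L=2^r$, $m_0=0$ and $m_r=m_{r-1}+\lceil D2^{r\alpha}\rceil$. Then $\rho_{m_r}\le2^{-r}+\rho_{m_{r-1}}/4$, so $\rho_{m_r}\le2^{1-r}$ by induction. As $m_r\le C2^{r\alpha}$ and $\rho_m$ is nonincreasing, the lemma follows.
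\end{proof}

In particular $\rho_m\to0$, so almost surely the walks through a given lattice point have starting times bounded below. The expected number of them starting at any one time is $1$, so they are finitely many. Hence $\Gamma^N$ and $\widehat\Gamma^N$ belong to $\X$. Moreover, from time $s_i^N+\epsilon_N$ on, $f_i^N$ agrees with the aged path of an oldest walk through $z_i^N$, and that path lies in $\Gamma^N$. Before this time $a_i^N<\epsilon_N$. Therefore
\begin{equation}\label{eq:leaves}
\Pi_t\Gamma^N=\Pi_t\widehat\Gamma^N\qquad\text{whenever }\epsilon_N<2^{-t}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:K}]
We work in rescaled units and write $[r]=\lfloor Nr\rfloor/N$. For $r'<r$ let $\xi(r',r)$ be the set of positions at time $[r]$ of the walks started at or before time $r'$. This set is independent of the steps after time $[r]$. By Lemma \ref{lem:density}, for large $N$ it contains any given site with probability at most $C(N(r-r'))^{-1/\alpha}$.

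Let $R\ge n$ be an integer. By Lemma \ref{lem:walk}(ii), a walk started from $x$ at a time in $[-R,n]$ visits $(-n,n)$ before time $n$ with probability at most
\[
w_R(x)=1\wedge CR\big((|x|-n)^+\big)^{-\alpha}.
\]
This function is integrable because $\alpha>1$.

Fix a positive dyadic $\eta\le1/(3n)$. Let $R>n$ and $M$ be large integers, let $h$ be a negative power of $2$, and put $I=\eta\Z\cap[-R,n]$. Choose $k$ so that $z_1,\dots,z_k$ include all points of $(h\Z\cap[-M,M])\times I$. For $|x|\le M$ and $r\in I$, the \emph{guide} of $(x,[r])$ is the walk $\gamma_l^N$ with $z_l=(h\lfloor x/h\rfloor,r)$. It has $l\le k$, and it starts at time $[r]$ within distance $h+N^{-1/\alpha}$ of $x$. Consider three bad events.
\begin{itemize}
\item[$B_1$:] For some $x\in\xi(-R,-n)$, the walk from $(x,-n)$ visits $(-n,n)$ before time $n$.
\item[$B_2$:] For some $r\in I$ and $x\in\xi(r-\eta,r)$ with $|x|>M$, the walk from $(x,[r])$ visits $(-n,n)$ before time $n$.
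\item[$B_3$:] For some $r\in I$ and $x\in\xi(r-\eta,r)$ with $|x|\le M$, the walk from $(x,[r])$ has not met its guide by time $r+\eta$.
\end{itemize}

If none of them occurs, then $K_n^N\le k$. Indeed, let $(\gamma_j^N(u),u)\in(-n,n)^2$ with $u>s_j^N+1/n$. Off $B_1$ we have $s_j^N>-R$. Take $r\in\eta\Z$ with $s_j^N+\eta\le r<s_j^N+2\eta$. Then $r+\eta<s_j^N+1/n<u$, so $r\in I$. The position of $\gamma_j^N$ at time $[r]$ lies in $\xi(r-\eta,r)$. Off $B_2$ it lies in $[-M,M]$, and off $B_3$ the walk meets its guide by time $r+\eta$, as required.

We now sum over $x$ and $r$, using Lemma \ref{lem:walk}(i) for $B_3$. The sums over $x$ are Riemann sums of mesh $N^{-1/\alpha}$, so
\begin{align*}
\limsup_{N\to\infty}\P(K_n^N>k)\le{}&\frac{C}{(R-n)^{1/\alpha}}\int_\R w_n(x)\,dx\\
&+\frac{CR}{\eta^{1+1/\alpha}}\bigg(\int_{|x|>M}w_R(x)\,dx+M\big(h\eta^{-1/\alpha}\big)^{\alpha-1}\bigg).
\end{align*}
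The right side is made arbitrarily small by choosing first $R$, then $M$, then $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clock}]
For $i\ne j$ let $\tau_{ij}$ be the first time $u\ge s_i\vee s_j$ at which $Y_i(u)=Y_j(u)$, and define $\tau_{ij}^N$ likewise. We will repeatedly use the following consequence of independence.
\begin{itemize}
\item[$(*)$] If $u$ and $y$ are measurable functions of the free paths other than $Y_l$, then almost surely $Y_l$ is continuous at $u$, and $Y_l(u)\ne y$ if $u>s_l$.
\end{itemize}
Applied to the jump times of each path, $(*)$ shows that no two of the $Y_i$ jump together.

\emph{Step 1: the meeting times converge.} Fix $i\ne j$ and drop these indices from $\tau$. Put $W=Y_i-Y_j$ and $s=s_i\vee s_j$, and define $W^N$ and $s^N$ likewise. By (S2), $W^N\to W$ almost surely. Since $z_i\neq z_j$, $(*)$ shows that $W$ is continuous and nonzero at $s$, so $\tau>s$. It also shows that neither $W(u)$ nor $W(u-)$ vanishes at a jump time $u>s$ of $Y_i$ or $Y_j$. Hence $Y_i$ and $Y_j$ are continuous at $\tau$ if $\tau$ is finite, and $|W|$ is bounded away from zero on $[s,u]$ for each $u<\tau$.

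It follows that $\liminf_N\tau^N\ge\tau$ almost surely. As $W^N(s^N)\to W(s)$, Lemma \ref{lem:walk}(i) shows that $(\tau^N)$ is tight, so $\tau<\infty$ almost surely. For $\delta>0$ let $\sigma^N$ be the first time from $s^N$ on at which $|W^N|\le\delta$. Since $W(\tau)=0$, we have $\limsup_N\sigma^N\le\tau$. By the strong Markov property and Lemma \ref{lem:walk}(i), for every $\eta>0$,
\[
\limsup_N\P(\tau^N>\tau+2\eta)\le\limsup_N\P(\tau^N>\sigma^N+\eta)\le C(\delta\eta^{-1/\alpha})^{\alpha-1}.
\]
Letting $\delta\to0$ gives $\tau^N\to\tau$ in probability. We pass to a subsequence along which $\tau_{ij}^N\to\tau_{ij}$ almost surely for all $i\ne j$.

\emph{Step 2: the time change.} Let $l\notin\{i,j\}$ and $m\ne l$. Applying $(*)$ with $u=\tau_{ij}$ and $y=Y_m(u)$, and recalling that $\tau_{lm}>s_l$, we see that $Y_l$ is continuous at $\tau_{ij}$ and that $\tau_{lm}\ne\tau_{ij}$. So, almost surely, no two of the functions
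\[
Y_i\quad(i\ge1),\qquad\ind_{[\tau_{ij},\infty)}\quad(i<j)
\]
have a common jump. They are the $J_1$ limits of $Y_i^N$ and $\ind_{[\tau^N_{ij}+\epsilon_N,\infty)}$. By (S2) and a diagonal argument, there is one sequence of time changes $\lambda_N$, tending locally uniformly to the identity, after which each of these convergences is locally uniform. For the indicators this means that
\begin{equation}\label{eq:match}
\lambda_N(\tau_{ij})=\tau_{ij}^N+\epsilon_N\qquad\text{for all large }N.
\end{equation}

\emph{Step 3: the genealogy.} Fix $k$. When the times $\tau_{ij}$, $i<j\le k$, are distinct, the construction of $\gamma_1,\dots,\gamma_k$ can be described as follows. At first each $\gamma_i$ follows $Y_i$. Go through the $\tau_{ij}$ in increasing order. If $Y_i$ and $Y_j$ are both still being followed at time $\tau_{ij}$, move all followers of $Y_j$ to $Y_i$. Two free paths that are both still followed have not yet met. So $T_{ij}$ is the time $\tau_{lm}$ from which $\gamma_i$ and $\gamma_j$ follow the same free path. It is not earlier than the first meeting involving $Y_i$, so it exceeds $s_i$. All free paths are continuous at $T_{ij}$ and switches occur only between paths at the same place, so (A) holds.

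The outcome of this procedure depends only on the order of the $\tau_{ij}$. For large $N$ the $\tau_{ij}^N$, $i<j\le k$, are distinct and in the same order. So $\gamma_i^N$ makes the same switches as $\gamma_i$, at the corresponding times, and $T_{ij}^N=\tau_{lm}^N$ when $T_{ij}=\tau_{lm}$. The walks do not move during $[\tau^N_{lm},\tau^N_{lm}+\epsilon_N]$, so each switch may equally be made at the end of this interval. By \eqref{eq:match}, $\gamma_i^N\circ\lambda_N$ is then pieced together from the $Y_l^N\circ\lambda_N$ on exactly the intervals on which $\gamma_i$ is pieced together from the $Y_l$. This gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to show that every subsequence has a further subsequence along which the convergence holds. By (S1) and independence, $(Y_i^N)_{i\ge1}$ converges in law to $(Y_i)_{i\ge1}$. The sequence $(K_n^N)_{n\ge1}$ is a measurable function of $(Y_i^N)_{i\ge1}$ with values in the compact space $(\N\cup\{\infty\})^\N$. By the theorems of Prokhorov and Skorokhod, we may therefore assume that, along a subsequence and almost surely,
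\[
Y_i^N\to Y_i\quad\text{and}\quad K_n^N\to k_n\qquad\text{for all }i\text{ and }n.
\]
Since $\P(k_n>k)=\lim_N\P(K_n^N>k)$, Proposition \ref{prop:K} shows that each $k_n$ is almost surely finite, which is (C). Proposition \ref{prop:clock} gives (A) and (B) along a further subsequence.

By Theorem \ref{thm:crit} and \eqref{eq:leaves}, almost surely $\Web\in\X$ and $d(\Pi_t\Gamma^N,\Pi_t\Web)\to0$ for all but countably many $t\geq 1$. By dominated convergence, $d_\X(\Gamma^N,\Web)\to0$ almost surely.
\end{proof}

\begin{remark}
Tightness, which is the main step in \cite{MR}, is now a consequence. The laws of $\Gamma^N$ and $\Web$ are Borel images of laws on Polish spaces, so each is tight by Lusin's theorem. By a theorem of Le Cam \cite[Theorem 11.5.3]{D}, a weakly convergent sequence of tight laws with a tight limit is uniformly tight.
\end{remark}

\section{Brownian case}

For $\alpha=2$, \cite{MR} lists only mean zero and finite variance as hypotheses. Aperiodicity has to be understood as well, since the conclusion fails without it.

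Suppose that a nondegenerate kernel $p$ with mean zero and finite variance is supported on $e+q\Z$ with $q\ge2$. The simple random walk is an example. Then $x-em$ is constant modulo $q$ along each walk, where $x$ is the position at time $m$. Walks with different values of this residue never meet and are independent. Start two such walks near the origin. By Donsker's theorem, with probability bounded away from zero, the rescaled walks stay in $(-1,1)$ up to time $2$, and their difference is at least $1/2$ at time $1$ and at most $-1/2$ at time $2$. This crossing is visible in $\Pi_t\Gamma^N$ for every $t\ge3$, and it would persist in a limit made of continuous paths. But the paths of $\Web$ are continuous and coalesce on meeting, so they never cross. Hence $\Gamma^N$ does not converge to $\Web$.

\end{document}
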